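\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}

\title{Short Proofs of Zelo's Theorems on Approximation\\
to Real and $p$-adic Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The thesis of D.~{\sc Zelo} has two principal results, both governed by the
golden ratio $\gamma$. One limits the uniform rational approximation of a family
of real and $p$-adic numbers and their squares, and leads by duality to
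approximations by roots of integer polynomials. The other shows that $\gamma^2$
is the optimal exponent of approximation to real numbers by quartic numbers of
bounded denominator and trace. We give short, self-contained proofs of both, in
slightly stronger form. For the first, a twisted height replaces the
construction of minimal points and merges the real and $p$-adic cases. For the
second, the arithmetic is reduced to rounding a single vector identity.
\end{abstract}

\section{Introduction}

\subsection{Approximation to real numbers}

Put $\gamma=(1+\sqrt5)/2$. The \emph{height} $H(F)$ of a polynomial $F$ is the
maximum norm of its vector of coefficients, and the height $H(\alpha)$ of an
algebraic number is that of its minimal polynomial over $\Z$. In 1969,
H.~{\sc Davenport} and W.M.~{\sc Schmidt} \cite{DS} proved that, if $\xi\in\R$
and $[\Q(\xi):\Q]>2$, then infinitely many algebraic integers $\alpha$ of degree
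$\le3$ satisfy $|\xi-\alpha|\ll H(\alpha)^{-\gamma^2}$. In 2003, D.~{\sc Roy}
\cite{R2} showed that this exponent is optimal, by means of the extremal numbers
of \cite{R1}. D.~{\sc Zelo} extended the optimality to degree $4$. His
Theorem 1.1.1 in \cite{Z} is the following statement, with
$2\gamma^9\approx152$ in place of our $\gamma^7\approx29$.

\begin{theorem}\label{T:quartic}
There are a transcendental number $\xi\in\R$ and a constant $c>0$ with the
following property. Let $\alpha$ be algebraic of degree $3$ or $4$, with minimal
polynomial $aT^4+bT^3+\cdots$ over $\Z$ (so $a=0$ in degree $3$), and let
$D=|a|+|b|$. Then
\[
 |\xi-\alpha|\ge c\,D^{-\gamma^7}H(\alpha)^{-\gamma^2}.
\]
\end{theorem}

The closest later work is that of D.~{\sc Roy} and D.~{\sc Zelo} \cite{RZ}. It
gives the exponents $\gamma^4$ in degree $3$ and $\gamma^{11}$ in degree $4$ in
place of $\gamma^7$, and it also treats degree $5$, which we do not.

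Like these authors, we follow the strategy of \cite{R2}. The task is to keep
$m_l(a\xi^4+b\xi^3)$ away from the integers, where the $m_l$ are the
denominators of the good approximations to $(\xi,\xi^2)$. In \cite{Z} and
\cite{RZ} this rests on a list of commutation formulas, on a sequence of
auxiliary quadratic polynomials, and on the computation of certain greatest
common divisors. In \cite{RZ} one then studies rational approximations to the
accumulation points of the sequence. The proof in \S\ref{S:extremal} needs just
two commutation formulas and none of the other tools. They are replaced by
Lemma \ref{L:cubic}: if $g\,m_{k+2}\xi^3$ were very close to an integer, then an
approximate identity between integer points would become exact and would force
$m_k$ to divide $2g$.

\subsection{Simultaneous approximation to real and $p$-adic numbers}

Let $\cS$ be a finite set of primes, let $\cV=\cS\cup\{\infty\}$ and write
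$\Q_\infty=\R$. Fix numbers $\xi_\nu\in\Q_\nu$ $(\nu\in\cV)$ and exponents
$\lambda_\infty\ge-1$ and $\lambda_p\ge0$ $(p\in\cS)$. We consider the system
\begin{equation}\label{system}
 \max_{0\le l\le2}|x_l|_\infty\le X,\qquad
 \max_{0\le l\le2}|x_l-x_0\xi_\nu^l|_\nu\le cX^{-\lambda_\nu}
 \quad(\nu\in\cV),
\end{equation}
and we put
\[
 \mu_\infty=\lambda_\infty+1,\qquad \mu_p=\lambda_p,\qquad
 \lambda=\sum_{\nu\in\cV}\lambda_\nu,\qquad
 \mu=\sum_{\nu\in\cV}\mu_\nu=\lambda+1 .
\]

\begin{theorem}\label{T:main}
Assume that $\lambda\ge1/\gamma$ and that some place $w\in\cV$ satisfies
\begin{equation}\label{hyp}
 [\Q(\xi_w):\Q]>2\quad\text{and}\quad \mu_w>3-\gamma .
\end{equation}
Then, for a suitable $c>0$, there are arbitrarily large $X$ for which
\eqref{system} has no non-zero solution in $\Z^3$. When $\lambda>1/\gamma$,
every $c>0$ is suitable.
\end{theorem}

Since $3-\gamma=1+1/\gamma^2=2-1/\gamma$, the choices $w=\infty$ and $w=p$ give
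cases (i) and (ii) of Theorem 1.3.1 of \cite{Z}. The restrictions $\cS=\{p\}$
and $\lambda_\infty<0$ of case (ii) are no longer needed. Nothing is lost here by
assuming $\lambda_p\ge0$, because deleting a prime with $\lambda_p<0$ increases
$\lambda$ and enlarges the set of solutions. The case $\cS=\emptyset$ is due to
H.~{\sc Davenport} and W.M.~{\sc Schmidt} \cite{DS}, and the case $\cS=\{p\}$,
$\lambda_\infty=-1$ to O.~{\sc Teuli\'e} \cite{T}. For a single place of a number
field, see P.~{\sc Bel} \cite{Be}.

The dual statement below contains Theorem 1.3.2 of \cite{Z}.

\begin{theorem}\label{T:dual}
Assume \eqref{hyp} and $\lambda=1/\gamma$. Let $R\in\Z[T]$ satisfy
$R(\xi_p)\in\Z_p$ for all $p\in\cS$. Then infinitely many $F\in\Z[T]$ with
$\deg(F-R)\le2$ have roots $\alpha_\nu\in\Q_\nu$ such that
\[
 |\xi_\nu-\alpha_\nu|_\nu\ll H(F)^{-\gamma\mu_\nu}
\]
for all $\nu\in\cS$, and also for $\nu=\infty$ if $\lambda_\infty>-1$. One can
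take $\alpha_p\in\Z_p$ whenever $\xi_p\in\Z_p$.
\end{theorem}

A solution of \eqref{system} may cease to be one when it is divided by the gcd
of its coordinates. For this reason, the proof in \cite{Z} constructs two
coverings of $[1,\infty)$ and three linked sequences of points. It then excludes
the solutions with $x_0x_2=x_1^2$ by two separate arguments, according to the
sign of $\lambda_\infty$. We work instead with a twisted height, a notion taken
from \cite{RT} and \cite{ES}; the criterion of \cite[\S2.1.4]{Z} is a close
relative. An arbitrary choice of one primitive point for each power of $2$ then
suffices. The points with $x_0x_2=x_1^2$ are handled, in all cases at once, by
one observation: when a point first becomes a solution, the place $w$ contributes
nothing to the twist. The determinants that we estimate are those of \cite{DS}.

The only results used without proof are Minkowski's second theorem and Hensel's
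lemma in \S\ref{S:dual}, and a theorem of W.M.~{\sc Schmidt} for the
transcendence of $\xi$ in \S\ref{S:extremal}. We do not revisit the examples of
\cite[\S2.5]{Z}; for the $p$-adic ones, see Y.~{\sc Bugeaud} \cite{Bu}.

\section{Simultaneous approximation}\label{S:sim}

\subsection{General setting}

For a non-zero point $\bx=(x_0,\dots,x_n)\in\Z^{n+1}$ with $n\in\{1,2\}$, a place
$\nu\in\cV$ and a real number $Q\ge1$, define
\begin{gather*}
 \|\bx\|_\nu=\max_i|x_i|_\nu,\qquad
 L_\nu(\bx)=\max_{i<n}|x_{i+1}-\xi_\nu x_i|_\nu,\\
 H_Q(\bx)=\prod_{\nu\in\cV}\max\{\|\bx\|_\nu,\;Q^{\mu_\nu}L_\nu(\bx)\}.
\end{gather*}
Unless we say otherwise, the constants implied by $\ll$ in this section depend
only on $\cS$, the $\xi_\nu$ and the $\mu_\nu$. We write $A\sim B$ for
$A\ll B\ll A$. Clearly
\[
 L_\nu(\bx)\sim\max_l|x_l-x_0\xi_\nu^l|_\nu
 \quad\text{and}\quad H_{2Q}(\bx)\le2^\mu H_Q(\bx).
\]
Every non-zero integer $m$ satisfies
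\begin{equation}\label{product}
 \prod_{\nu\in\cV}|m|_\nu\ge1 .
\end{equation}
Hence dividing $\bx$ by the gcd of its coordinates does not increase $H_Q(\bx)$.
For a primitive point $\bx$, we have
\begin{equation}\label{primitive}
 H_Q(\bx)=\|\bx\|_\infty\prod_{\nu\in\cV}\max\{1,Q^{\mu_\nu}\delta_\nu(\bx)\},
 \quad\text{where}\quad
 \delta_\nu(\bx)=\frac{L_\nu(\bx)}{\|\bx\|_\nu}\ll1 .
\end{equation}

\subsection{Inequalities}

For $\bx\in\Z^3$, write $\det(\bx)=x_0x_2-x_1^2$.

\begin{lemma}\label{L:ineq}
Let $1\le A\le B$.
\begin{itemize}
\item[(i)] If $\bs,\bs'\in\Z^2$ are linearly independent, then
 $B^\mu\ll H_B(\bs)H_B(\bs')$.
\item[(ii)] If $\by\in\Z^3$ and $\det(\by)\ne0$, then
 $B^\mu\ll\|\by\|_\infty H_B(\by)$.
\item[(iii)] If $\bx,\by,\bz\in\Z^3$ are linearly independent, then
 $(AB)^\mu\ll H_A(\bx)H_B(\by)H_B(\bz)$.
\end{itemize}
\end{lemma}

\begin{proof}
View $\det(\by)$ as the determinant with rows $(y_0,y_1)$ and $(y_1,y_2)$. In
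each of the three determinants below, subtract from every column but the first
$\xi_\nu$ times the preceding one, working from right to left. This gives
\begin{align*}
 |\det(\bs,\bs')|_\nu&\ll\|\bs\|_\nu L_\nu(\bs')+L_\nu(\bs)\|\bs'\|_\nu,\\
 |\det(\by)|_\nu&\ll\|\by\|_\nu L_\nu(\by),\\
 |\det(\bx,\by,\bz)|_\nu&\ll\|\bx\|_\nu L_\nu(\by)L_\nu(\bz)
  +L_\nu(\bx)\|\by\|_\nu L_\nu(\bz)+L_\nu(\bx)L_\nu(\by)\|\bz\|_\nu .
\end{align*}
Each term in the last line is at most $(AB)^{-\mu_\nu}$ times the factor at $\nu$
of $H_A(\bx)H_B(\by)H_B(\bz)$. Multiplying over $\nu\in\cV$ and using
\eqref{product}, we get (iii). The first two lines give (i) and (ii) in the same
way.
\end{proof}

\subsection{Constraints on the exponents}

\begin{proposition}\label{P:height}
Assume \eqref{hyp} and $\lambda\ge1/\gamma$. Then
\[
 \limsup_{Q\to\infty}\ \inf_{\bx\in\Z^3\setminus\{0\}}\frac{H_Q(\bx)}{Q}
\]
is positive, and it is infinite if $\lambda>1/\gamma$.
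\end{proposition}

\begin{proof}
The hypotheses give $\mu_w>1$ and $\mu+\mu_w>3$. Suppose that the upper limit is
smaller than a real number $\epsilon$. Call a point $\bx\in\Z^3$ \emph{$Q$-good}
if it is primitive and $H_Q(\bx)\le\epsilon Q$. Then there is $Q_0\ge1$ such that
$Q$-good points exist for each $Q\ge Q_0$. By \eqref{primitive}, they satisfy
$\|\bx\|_\infty\le\epsilon Q$.

\medskip
\emph{Step 1. A given two-dimensional subspace of $\Q^3$ contains no $Q$-good
point when $Q$ is large.}

Let $r_0x_0+r_1x_1+r_2x_2=0$ be its equation. Since
$r_0+r_1\xi_w+r_2\xi_w^2\ne0$, its primitive points satisfy
$|x_0|_w\ll L_w(\bx)$, and so $\delta_w(\bx)\gg1$, with constants depending on
the subspace. Then \eqref{primitive} gives $H_Q(\bx)\gg Q^{\mu_w}$, and
$\mu_w>1$.

\medskip
\emph{Step 2. Only finitely many points $\bx$ with $\det(\bx)=0$ are $Q$-good for
some $Q$.}

In this step the constants may depend on $\epsilon$. Given such a point, let
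$Q\ge1$ be the least number for which it is $Q$-good. As
$\|\bx\|_\infty\le\epsilon Q$, it is enough to bound $Q$, and we may assume that
$Q\ge2Q_0$. We have
\begin{equation}\label{birth}
 Q^{\mu_w}\delta_w(\bx)\le1 .
\end{equation}
Otherwise, for $Q'$ slightly smaller than $Q$, formula \eqref{primitive} would
give $H_{Q'}(\bx)\le(Q'/Q)^{\mu_w}H_Q(\bx)\le\epsilon Q'$, against the choice of
$Q$.

Being primitive with $\det(\bx)=0$, the point $\bx$ equals $\pm(a^2,ab,b^2)$ for
a primitive point $\bs=(a,b)$. Then $\|\bx\|_\nu=\|\bs\|_\nu^2$ and
$\delta_\nu(\bx)=\delta_\nu(\bs)$ for each $\nu$. By \eqref{primitive} and
\eqref{birth},
\[
 H_Q(\bs)^2=H_Q(\bx)\prod_{\nu\in\cV}\max\{1,Q^{\mu_\nu}\delta_\nu(\bx)\}
 \ll Q^{1+\mu-\mu_w}.
\]
Now take a $(Q/2)$-good point $\by$. By the choice of $Q$, it differs from
$\pm\bx$. The equations $ay_1=by_0$ and $ay_2=by_1$ define the line $\Q\bx$, so
one of the points $\bs'=(y_0,y_1)$ or $\bs'=(y_1,y_2)$ is linearly independent
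of $\bs$. Since $H_Q(\bs')\le H_Q(\by)\ll Q$, Lemma \ref{L:ineq}(i) yields
$H_Q(\bs)\gg Q^{\mu-1}$. The two estimates for $H_Q(\bs)$ give
$Q^{\mu+\mu_w-3}\ll1$, so $Q$ is bounded.

\medskip
\emph{Step 3. Conclusion.}

For each large integer $k$, choose any $2^k$-good point $\bx_k$. By Step 1, every
tail of this sequence spans $\Q^3$ and no point occurs infinitely often. So, by
Step 2, $\det(\bx_k)\ne0$ for all large $k$.

In an arbitrarily remote tail, take a shortest block $\bx_i,\dots,\bx_j$ that
spans $\Q^3$. Removing either its first or its last term leaves a block that
spans a plane, and these two planes are distinct. The inner terms
$\bx_{i+1},\dots,\bx_{j-1}$ lie in both planes, so they all equal $\pm\by$ for
one point $\by$, and $\bx_i,\by,\bx_j$ are linearly independent. Put $A=2^i$ and
$B=2^j$. The point $\by$ is both $2A$-good and $(B/2)$-good, whence
$\|\by\|_\infty\le2\epsilon A$ and $H_B(\by)\ll\epsilon B$. As $\mu=\lambda+1$,
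parts (ii) and (iii) of Lemma \ref{L:ineq} give
\[
 B^\lambda\ll\epsilon^2A
 \qquad\text{and}\qquad
 A^\lambda\ll\epsilon^3B^{1-\lambda},
\]
with constants independent of $\epsilon$. Eliminating $A$, we obtain
\[
 B^{\lambda^2+\lambda-1}\ll\epsilon^{2\lambda+3}
\]
for arbitrarily large $B$. If $\lambda>1/\gamma$, the exponent of $B$ is positive
and this is impossible. If $\lambda=1/\gamma$, the exponent is $0$ and we get
$\epsilon\gg1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Suppose that \eqref{system} has a non-zero solution $\bx$ for each large $X$.
Then $H_X(\bx)\ll X$, with a constant depending on $c$. By
Proposition \ref{P:height}, this is impossible if $\lambda>1/\gamma$. If
$\lambda=1/\gamma$ and $c\le1$, put $Q=c^{-1/\mu}X$. Then
$Q^{\mu_\nu}\le c^{-1}X^{\mu_\nu}$ for each $\nu$, so
$H_Q(\bx)\ll X=c^{1/\mu}Q$ with a constant independent of $c$. The proposition
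rules this out when $c$ is small enough.
\end{proof}

\section{Duality}\label{S:dual}

We use the method of \cite{DS}, adapted to several places in
\cite[Chapter 3]{Z}. In dimension $3$, a vector product spares us the computation
of dual lattices and dual convex bodies. We rely on two classical facts.
\begin{itemize}
\item Minkowski's second theorem \cite{C1}: the successive minima of a symmetric
convex body $K\subset\R^3$ with respect to a lattice $\Lambda$ satisfy
$\tau_1\tau_2\tau_3\,\mathrm{vol}(K)\le8\det(\Lambda)$.
\item Hensel's lemma \cite{C2}: if $f\in\Z_p[T]$ and $|f(0)|_p<|f'(0)|_p^2$, then
$f$ has a root in $\Z_p$ of absolute value at most $|f(0)/f'(0)|_p$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{T:dual}]
By Proposition \ref{P:height}, there are arbitrarily large $Q$ such that
$H_Q(\bx)\gg Q$ for all non-zero $\bx\in\Z^3$. Fix one of them; no constant below
depends on it. Identify polynomials of degree $\le2$ with their vectors of
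coefficients, and put
\begin{align*}
 K&=\{P\in\R[T]_{\le2}\ :\ H(P)\le Q^\lambda,\
     |P(\xi_\infty)|_\infty\le Q^{\lambda-\mu_\infty}\},\\
 \Lambda&=\{P\in\Z[T]_{\le2}\ :\ |P(\xi_p)|_p\le Q^{-\mu_p}
     \text{ for all }p\in\cS\}.
\end{align*}
We have $\mathrm{vol}(K)\gg Q^{3\lambda-\mu_\infty}$ and
$\det(\Lambda)\ll Q^{\mu-\mu_\infty}$, so
$\tau_1\tau_2\tau_3\ll Q^{1-2\lambda}$. Choose linearly independent
$P_i\in\Lambda\cap\tau_iK$ $(i=1,2)$ and let $\bx=P_1\wedge P_2\in\Z^3$ be their
vector product. With $\bt_\nu=(1,\xi_\nu,\xi_\nu^2)$, we find
\[
 L_\nu(\bx)\ll\|\bt_\nu\wedge\bx\|_\nu
 =\|P_2(\xi_\nu)P_1-P_1(\xi_\nu)P_2\|_\nu .
\]
Therefore $Q\ll H_Q(\bx)\ll\tau_1\tau_2Q^{2\lambda}$, and so $\tau_3\ll1$.

We now look for $F$ close, at each place $\nu$, to the polynomial
\[
 G_\nu(T)=R(T)-R(\xi_\nu)+\rho_\nu(T-\xi_\nu).
\]
For $p\in\cS$, we fix an integer $\rho_p\ne-R'(\xi_p)$ with
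$\rho_p\xi_p\in\Z_p$. Then $G_p\in R+\Z_p[T]_{\le2}$ has a simple root at
$\xi_p$. We take $\rho_\infty=\rho Q^\lambda$, with a constant $\rho$ to be
chosen.

Let $N$ be a fixed large power of $\prod_{p\in\cS}p$. The Chinese remainder
theorem provides $F_0\in R+\Z[T]_{\le2}$ so close to each $G_p$ that every
$F\in F_0+N\Lambda$ satisfies
\[
 F\equiv G_p \bmod N\Z_p[T]
 \quad\text{and}\quad
 |F(\xi_p)|_p\le|N|_p\,Q^{-\mu_p}\qquad(p\in\cS).
\]
There is a non-zero integer $d$, depending only on $\deg(R)$ and the $\xi_p$,
such that $dF(\xi_p+T)\in\Z_p[T]$. If $N$ is large enough, independently of $Q$,
then $|F'(\xi_p)|_p=|G_p'(\xi_p)|_p$ and Hensel's lemma applies to
$dF(\xi_p+T)$. It gives a root $\alpha_p\in\Q_p$ of $F$ with
$|\xi_p-\alpha_p|_p\le Q^{-\mu_p}\le1$. In particular, $\alpha_p\in\Z_p$ if
$\xi_p\in\Z_p$.

Since $\R[T]_{\le2}=N\Lambda+3N\tau_3K$, we can choose such an $F$ with
$F-G_\infty\in3N\tau_3K$. For a large enough constant $\rho$, this gives
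\[
 H(F)\sim|F'(\xi_\infty)|_\infty\sim Q^\lambda
 \quad\text{and}\quad
 |F(\xi_\infty)|_\infty\ll Q^{\lambda-\mu_\infty}.
\]
It follows that $|F'|\gg Q^\lambda$ on a fixed neighbourhood of $\xi_\infty$. If
$\mu_\infty>0$ and $Q$ is large, $F$ thus has a real root $\alpha_\infty$ with
$|\xi_\infty-\alpha_\infty|_\infty\ll Q^{-\mu_\infty}$. As $Q\sim H(F)^\gamma$ is
arbitrarily large, the theorem follows.
\end{proof}

\section{An extremal real number}\label{S:extremal}

This section is independent of the previous two, and all its implied constants
are absolute. We write $\{\beta\}$ for the distance from $\beta\in\R$ to $\Z$.

\subsection{Preliminaries}

We use one of the Markoff extremal numbers of D.~{\sc Roy} \cite{R3}. The
construction and the identities in this paragraph come from \cite{R2,R3}; we
include their proofs. Put $e_k=(-1)^k$ and define matrices in $\mathrm{SL}_2(\Z)$
by
\[
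 M_k=\begin{pmatrix}3&-e_k\\ e_k&0\end{pmatrix},\quad
 \bx_0=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
 \bx_1=\begin{pmatrix}1&1\\1&2\end{pmatrix},\quad
 \bx_{k+2}=\bx_kM_k\bx_{k+1}\quad(k\ge0).
\]
We have $\bx_2=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$,
$M_{k+1}={}^tM_k$ and $\bx_{k+3}=\bx_{k+1}M_{k+1}\bx_kM_k\bx_{k+1}$. By
induction, each $\bx_k$ is symmetric. We write
$\bx_k=\left(\begin{smallmatrix}m_k&u_k\\u_k&v_k\end{smallmatrix}\right)$ and
identify it with the point $(m_k,u_k,v_k)$. The recurrence and its transpose say
that $\bx_l=\bx_iM_i\bx_j$ whenever
\begin{equation}\label{ijl}
 \{i,j\}=\{l-2,\,l-1\}.
\end{equation}
For such indices, the first column of $\bx_i^{-1}\bx_l=M_i\bx_j$ reads
\begin{equation}\label{comm}
 v_im_l-u_iu_l=3m_j-e_iu_j,\qquad m_iu_l-u_im_l=e_im_j .
\end{equation}
Moreover $\bx_{k+3}=(\bx_{k+1}M_{k+1})^2\bx_k$, and $\bx_{k+1}M_{k+1}$ has trace
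$3m_{k+1}$. The Cayley--Hamilton theorem gives
\begin{equation}\label{rec}
 \bx_{k+3}=3m_{k+1}\bx_{k+2}-\bx_k .
\end{equation}
Starting from $m_0=m_1=1$, $m_2=2$ and $\det(\bx_0,\bx_1,\bx_2)=-2$, we deduce by
induction that $(m_k)$ is non-decreasing and that
\begin{equation}\label{growth}
 2m_km_{k+1}\le m_{k+2}\le3m_km_{k+1},\qquad
 \det(\bx_k,\bx_{k+1},\bx_{k+2})=\pm2 .
\end{equation}
The numbers $r_k=\log m_{k+1}-\gamma\log m_k$ thus satisfy
$r_{k+1}=-r_k/\gamma+O(1)$. So they are bounded, that is,
$m_{k+1}\sim m_k^\gamma$.

By \eqref{comm} and \eqref{growth}, we have
$|u_{k+1}/m_{k+1}-u_k/m_k|\le m_k^{-2}$ for $k\ge1$. Hence $u_k/m_k$ tends to a
real number $\xi=0.5866\ldots$, and $u_k=m_k\xi+O(1/m_k)$. Since
$v_k=(u_k^2+1)/m_k$, we get
\begin{equation}\label{approx}
 \bx_k=m_k\bt+O(1/m_k),\qquad\text{where }\bt=(1,\xi,\xi^2).
\end{equation}

An integer point orthogonal to $\bt$ is orthogonal to $\bx_k$ for all large $k$
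by \eqref{approx}, so it is zero by \eqref{growth}. Thus $1,\xi,\xi^2$ are
linearly independent over $\Q$. W.M.~{\sc Schmidt} \cite{S} proved that, if
$1,\beta,\beta'$ are real algebraic numbers linearly independent over $\Q$ and if
$\epsilon>0$, then $\{q\beta\}\{q\beta'\}<q^{-1-\epsilon}$ holds for only
finitely many integers $q\ge1$. As $\{m_k\xi\}\{m_k\xi^2\}\ll m_k^{-2}$, the
number $\xi$ is transcendental.

\subsection{Approximation by algebraic numbers of degree $3$ or $4$}

For integers $a,b$, not both zero, we write
\[
 \eta=a\xi^4+b\xi^3\qquad\text{and}\qquad D=|a|+|b|.
\]
Our first lemma gathers in one congruence estimates that appear in
\cite[\S4.2]{Z} and \cite[\S\S2--3]{RZ}.

\begin{lemma}\label{L:cong}
For indices $i,j,l$ as in \eqref{ijl}, we have
\begin{align}
 m_im_l\,\xi&=u_im_l+e_im_j+O(1/m_j),\label{linear}\\
 m_im_l\,\eta&\equiv2e_ia\,m_j\xi^3+O(D/m_j)\mod\Z.\label{cong}
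\end{align}
\end{lemma}

\begin{proof}
In \eqref{comm}, replace $u_l$ and $u_j$ by $m_l\xi$ and $m_j\xi$. Since
$m_i/m_l\le1/m_j$, the errors are $O(1/m_j)$. We obtain \eqref{linear} and
$u_im_l\xi=v_im_l+(e_i\xi-3)m_j+O(1/m_j)$. Together these give
\[
 m_im_l\,\xi^2=v_im_l+(2e_i\xi-3)m_j+O(1/m_j).
\]
Multiply this by $a\xi^2$, multiply \eqref{linear} by $b\xi^2$, and add. By
\eqref{approx}, the numbers $u_im_l\xi^2$, $v_im_l\xi^2$ and $m_j\xi^2$ are
within $O(1/m_j)$ of integers, so \eqref{cong} follows.
\end{proof}

The next lemma contains all the arithmetic of the proof.

\begin{lemma}\label{L:cubic}
There is a constant $c_1>0$ such that $\{g\,m_{k+2}\xi^3\}\ge1/(2m_k)$ for all
integers $k\ge0$ and $g$ with $0<|g|\le c_1m_k$.
\end{lemma}

\begin{proof}
Take $(i,j,l)=(k,k+1,k+2)$ in \eqref{linear} and multiply by the vector $g\bt$.
By \eqref{approx}, this gives
\[
 m_k\cdot g\,m_{k+2}(\xi,\xi^2,\xi^3)
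 =gu_k\bx_{k+2}+ge_k\bx_{k+1}+O(|g|/m_{k+1}).
\]
Suppose that an integer $z$ satisfies $|g\,m_{k+2}\xi^3-z|<1/(2m_k)$, and put
$\by=(gu_{k+2},gv_{k+2},z)$. Then the integer point
\[
 m_k\by-gu_k\bx_{k+2}-ge_k\bx_{k+1}
\]
has maximum norm at most $1/2+O(c_1)$, so it is zero if $c_1$ is small. Taking
its determinant with $\bx_k$ and $\bx_{k+2}$, we see from \eqref{growth} that
$m_k$ divides $2g$. This is impossible if $c_1<1/2$.
\end{proof}

We now use \eqref{cong} twice. One order of the indices $i,j$ lowers the degree,
and the other lowers the index.

\begin{proposition}\label{P:lower}
Let $C$ be a sufficiently large absolute constant, and let $m_n\ge CD$. Then
$\{m_l\eta\}\ge1/(4m_{n+4})$ for every $l\ge n+3$.
\end{proposition}

\begin{proof}
Let $k\ge n$ and let $\eta'=a\xi^4+b'\xi^3$ with $b'\in\{b,\,b+6a,\,b-6a\}$, so
that $0<|a|+|b'|\le7D$. We claim that
\begin{equation}\label{rough}
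 \{m_{k+3}\eta'\}\ge\frac1{2m_{k+2}} .
\end{equation}
If $a=0$, this follows from Lemma \ref{L:cubic} with $k+1$ in place of $k$. If
$a\ne0$, we combine that lemma with \eqref{cong} for the indices
$(k+1,k+2,k+3)$ to get
\[
 m_{k+1}\{m_{k+3}\eta'\}\ge\{2a\,m_{k+2}\xi^3\}-O(D/m_{k+2})\ge\frac1{4m_k},
\]
because $D/m_{k+2}\le1/(Cm_k)$. As $2m_km_{k+1}\le m_{k+2}$, the claim follows.

Next, for any $h\ge0$, we have $m_{h+3}=3m_{h+1}m_{h+2}-m_h$ by \eqref{rec}. So
\eqref{cong} for the indices $(h+1,h,h+2)$ gives
\[
 m_{h+3}(a\xi^4+b\xi^3)\equiv-m_h\big(a\xi^4+(b+6e_ha)\xi^3\big)+O(D/m_h)\mod\Z .
\]
Given $l\ge n+3$, apply this repeatedly to lower the index from $l$ to $k+3$,
where $k\in\{n,n+1,n+2\}$ and $k\equiv l\bmod3$. The sign $e_h$ changes at each
step, so the coefficient of $\xi^3$ stays in $\{b,\,b+6a,\,b-6a\}$. As the $m_h$
grow at least geometrically, the errors add up to $O(D/m_{k+3})$. By
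\eqref{rough}, we conclude that
\[
 \{m_l\eta\}\ge\frac1{2m_{k+2}}-O(D/m_{k+3})
 \ge\frac1{4m_{k+2}}\ge\frac1{4m_{n+4}},
\]
because $D/m_{k+3}\le1/(Cm_{k+2})$.
\end{proof}

The last step is the argument of \cite[Proposition 9.1]{R1}.

\begin{proof}[Proof of Theorem \ref{T:quartic}]
Let $F=aT^4+bT^3+\cdots$ be the minimal polynomial of $\alpha$ and let $H=H(F)$.
Take the least $n$ with $m_n\ge CD$ and put $E=m_{n+4}$. Since $m_{n-1}<CD$, we
have $E\ll D^{\gamma^5}$. By Proposition \ref{P:lower} and \eqref{approx}, there
is an absolute constant $c_2\ge1$ such that
\[
 \frac1{4E}\le\{m_l\eta\}\le m_l|F(\xi)|+\frac{c_2H}{m_l}\qquad(l\ge n+3).
\]
Take the least $l$ with $m_l\ge8c_2HE$. Then $l>n+4$ and $m_l\ll(HE)^\gamma$, so
\[
 |F(\xi)|\ge\frac1{8Em_l}\gg E^{-\gamma^2}H^{-\gamma}
 \gg D^{-\gamma^7}H^{-\gamma}.
\]
We may assume that $|\xi-\alpha|\le1$. Then $|F(\xi)|\ll H|\xi-\alpha|$, and the
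theorem follows since $\gamma+1=\gamma^2$.
\end{proof}

\end{document}
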